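\documentclass{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cla}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{qu}[thm]{Question}

\DeclareMathOperator{\cl}{cl}
\newcommand{\hM}{\widehat{M}}
\newcommand{\hN}{\widehat{N}}
\newcommand{\hG}{\widehat{G}}

\title{A Note on Strong Coloring of Matroids\\ and the Aharoni--Berger Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study partitions of a matroid into independent sets that obey a second constraint. For every $\Delta\ge1$, we give a graphic matroid with $2\Delta$ disjoint bases and a graph of maximum degree $\Delta$ on its ground set such that no $2\Delta$ disjoint bases are all stable in the graph. This disproves the matroidal strong coloring conjecture stated by Aharoni, Berger, and Spr\"ussel. We then prove the conjecture up to a factor of five: a matroid with $q\ge10\Delta-1$ disjoint bases has $q$ disjoint stable bases. The same method proves the Aharoni--Berger conjecture on coloring the intersection of two matroids $M$ and $N$, with no error term, whenever $\chi(M)\ge5\chi(N)-1$.
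\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $M$ be a loopless matroid on a ground set $E$. Its \textit{chromatic number} $\chi(M)$ is the least number of independent sets into which $E$ can be partitioned. Suppose that a graph $G$ on the vertex set $E$ is also given, and call a set \textit{stable} if it induces no edge of $G$. We write $\chi(M,G)$ for the least number of colors in a coloring of $E$ whose classes are independent in $M$ and stable in $G$.

When $M$ is a unit-capacity partition matroid, this is the setting of \textit{strong coloring}. The strong coloring conjecture asserts that if $G$ has maximum degree $\Delta$ and its vertices are divided into classes of size $2\Delta$, then they can be partitioned into $2\Delta$ stable transversals of these classes; see~\cite{abz2007}. Aharoni, Berger, and Spr\"ussel~\cite{abs2015} stated the following extension, which we call the \textit{matroidal strong coloring conjecture}: if $G$ has maximum degree $\Delta$ and $M$ is any matroid with $2\Delta$ disjoint bases, then $M$ has $2\Delta$ disjoint stable bases.

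The second constraint may also be a loopless matroid $N$ on $E$. In this case $\chi(M,N)$ denotes the least number of common independent sets that partition $E$. The \textit{Aharoni--Berger conjecture}~\cite{ab2006,abz2012} states that $\chi(M,N)\le\max\{\chi(M),\chi(N)+1\}$ when $\chi(M)\ge\chi(N)$. In particular, it predicts that $\chi(M,N)=\chi(M)$ whenever $\chi(M)>\chi(N)$. H\"orsch, Kaiser, and Kriesell~\cite{hkk2024} independently conjectured a special case: if $E$ is the disjoint union of $q$ bases of $M$ and is divided into classes of size at most $q-1$, then $E$ can be partitioned into $q$ \textit{rainbow} bases, that is, bases with at most one element in each class. They singled out the case of classes of size at most two and $q\ge3$ as a separate conjecture.

All these conjectures say that a sufficiently sparse second constraint costs no extra color. The difficulty is that $M$ may leave no room, so that every color class has to be a basis.

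\subsection{Previous work}

For partition matroids, Alon~\cite{alon1992} proved the strong coloring conjecture up to a constant factor, and Haxell~\cite{haxell2004} showed that classes of size $3\Delta-1$ suffice. Much less is known for general matroids. Given $2\Delta$ disjoint bases, Aharoni and Berger~\cite{ab2006} found one stable basis, extending a theorem of Haxell~\cite{haxell1995}, and Aharoni, Berger, and Spr\"ussel~\cite{abs2015} found two disjoint ones when $\Delta\ge3$.

For two matroids, Berger and Guo~\cite{bg2025} proved $\chi(M,N)\le\chi(M)+\chi(N)$, extending a result of~\cite{ab2006}; one color can be saved if $N$ is a partition matroid~\cite{ampz2025}. Arndt, Moseley, Pruhs, Swamy, and Zlatin~\cite{ampsz2026} obtained $(1+o(1))\max\{\chi(M),\chi(N)\}$ colors when this maximum grows faster than $\log|E|$. The Aharoni--Berger conjecture itself holds if $\chi(M)=\chi(N)=2$~\cite{abz2012} and for special classes, such as pairs of strongly base-orderable matroids~\cite{dm1976}; see also~\cite{bs2024}. For classes of size at most two, a disjoint union of $q\ge4$ bases can be covered by about $5q/2$ rainbow bases~\cite{hkk2024}.

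Our counterexample draws on a recent example of Garami~\cite{garami2026}, which separates the chromatic and list chromatic numbers of two matroids. In it, copies of $K_4$ with a conflict between opposite edges turn forbidden colors into forced ones, and the second matroid turns each forced color into a forbidden color elsewhere.

\subsection{Our results}

We first use the $K_4$ gadget to show that the matroidal strong coloring conjecture fails for every maximum degree.

\begin{thm}\label{thm:counter}
For every $\Delta\ge1$ there are a graphic matroid $M$ and a graph $G$ of maximum degree $\Delta$ on its ground set such that $M$ has $2\Delta$ disjoint bases but does not have $2\Delta$ disjoint stable bases.
\end{thm}

The case $\Delta=1$ is the classical example of $K_4$~\cite[Section~42.6c]{schrijver2003}. Versions of $K_4$ with parallel edges were used earlier by McDiarmid, see~\cite{chow2009}, and in~\cite{hkk2024}. Our construction also refutes the conjectured matroidal extension of the cycle-plus-triangles theorem of Fleischner and Stiebitz~\cite{fs1992}, recorded in~\cite[Conjecture~3]{bs2024}.

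Most of the paper is devoted to two results in the opposite direction.

\begin{thm}\label{thm:graph}
Let $M$ be a matroid and let $G$ be a graph of maximum degree at most $\Delta$ on its ground set, where $\Delta\ge1$. Then $\chi(M,G)\le\max\{\chi(M),10\Delta-1\}$.
\end{thm}

\begin{thm}\label{thm:matroid}
Any two matroids $M$ and $N$ on a common ground set satisfy $\chi(M,N)\le\max\{\chi(M),5\chi(N)-1\}$. In particular, the Aharoni--Berger conjecture holds whenever $\chi(M)\ge5\chi(N)-1$.
\end{thm}

If a disjoint union of $q$ bases is partitioned into $q$ independent sets, then all of these are bases. Theorem~\ref{thm:graph} therefore turns $q\ge10\Delta-1$ disjoint bases into $q$ disjoint stable bases. Likewise, Theorem~\ref{thm:matroid} gives the partition into rainbow bases conjectured by H\"orsch, Kaiser, and Kriesell when the classes have size at most $(q+1)/5$, which covers classes of size two for all $q\ge9$. To our knowledge, Theorem~\ref{thm:graph} was not known with any function of $\Delta$ in place of $10\Delta-1$, and the Aharoni--Berger conjecture was not known for any pair of values $\chi(M)>\chi(N)\ge2$. We do not prove the latter conjecture in full.

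Both proofs limit a feedback resembling the one that drives the example in~\cite{garami2026}. We encode the second constraint by lists, offering each color only to a stable set of $G$ or to an independent set of $N$. We then show that when there are $q$ colors, forcing $m$ choices in $M$ involves more than $qm/5$ element--color pairs that are forced or forbidden (Proposition~\ref{prop:forcing}). An alternating-tree argument modeled on that of Haxell~\cite{haxell1995} produces lists for which this number is at most $2\Delta m$ or $\chi(N)m$.

\subsection{Preliminaries}
\label{sec:prelim}

Matroids are finite, loopless, and have nonempty ground sets. We write $r$ and $\cl$ for the rank function and the closure of $M$, and put $r(X\mid Y)=r(X\cup Y)-r(Y)$; the sets $X$ and $Y$ may intersect. By submodularity, $r(X\mid Y)\ge r(X\mid Y')$ whenever $Y\subseteq\cl(Y')$. If $I$ is independent and $I+u$ is dependent, then the unique circuit in $I+u$ is the \textit{fundamental circuit} of $u$.

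Besides linear programming duality, we use two standard facts; see~\cite[Chapters~40 and~41]{schrijver2003}. The first is Edmonds' theorem that the intersection of the independent set polytopes of two matroids is the convex hull of their common independent sets. The second is that, for real weights $w$, an independent set $I$ has maximum weight among all independent sets if and only if
\begin{enumerate}[label=(W\arabic*),leftmargin=3.5em,itemsep=0pt]
\item\label{w1} $w(u)\ge0$ for all $u\in I$,
\item\label{w2} $w(u)\le0$ for all $u\notin I$ such that $I+u$ is independent, and
\item\label{w3} $w(u)\le w(u')$ whenever $I+u$ is dependent and $u'$ lies in the fundamental circuit of $u$.
\end{enumerate}

\section{Strong coloring of matroids}
\label{sec:main}

\subsection{Failure of the conjectured bound}
\label{sec:counter}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Consider $K_4$ on the vertices $0,1,2,3$. For $i=1,2,3$, let $e_i^-$ be the edge joining $0$ and $i$, and let $e_i^+$ be the opposite edge. We call $e_1^+,e_2^+,e_3^+$ \textit{positive}. We need the following form of the observation behind~\cite[Claim~2.1]{garami2026}.

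\begin{cla}\label{cla:k4}
A spanning tree of $K_4$ with one edge from each opposite pair has an even number of positive edges.
\end{cla}

\begin{proof}
The three edges meet pairwise and do not form a triangle, so they form a star. The star at $0$ has no positive edge, and each of the other stars has two.
\end{proof}

Let $\alpha,\beta\ge1$ be integers and let $q=\alpha+\beta$. Take $\alpha$ parallel copies of each of $e_1^+$ and $e_2^+$, take $\beta$ copies of each of $e_1^-$ and $e_2^-$, one copy of $e_3^+$, and $q-1$ copies of $e_3^-$; see Figure~\ref{fig:k4}. Let $M$ be the cycle matroid of this multigraph. In the graph $G$, every copy of $e_i^+$ is adjacent to every copy of $e_i^-$ for $i=1,2$, and there are no other edges.

\begin{figure}[t]
\centering
\begin{tikzpicture}[
  vertex/.style={circle,draw,fill=white,inner sep=1.5pt,font=\small},
  lab/.style={font=\small,fill=white,inner sep=1.5pt}]
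\node[vertex] (v0) at (0,2.4) {$0$};
\node[vertex] (v1) at (5,2.4) {$1$};
\node[vertex] (v2) at (0,0) {$2$};
\node[vertex] (v3) at (5,0) {$3$};
\draw[thick] (v0) -- node[lab,above] {$e_1^-\ (\beta)$} (v1);
\draw[thick] (v2) -- node[lab,below] {$e_1^+\ (\alpha)$} (v3);
\draw[thick,dashed] (v0) -- node[lab,left] {$e_2^-\ (\beta)$} (v2);
\draw[thick,dashed] (v1) -- node[lab,right] {$e_2^+\ (\alpha)$} (v3);
\draw[thick,dotted] (v0) -- node[lab,pos=0.25] {$e_3^-\ (q-1)$} (v3);
\draw[thick,dotted] (v1) -- node[lab,pos=0.25] {$e_3^+\ (1)$} (v2);
\end{tikzpicture}
\caption{The multigraph defining $M$, with multiplicities in parentheses. The graph $G$ joins the two solid bundles to each other and the two dashed bundles to each other.}
\label{fig:k4}
\end{figure}

We first partition the $3q$ elements of $M$ into $q$ bases. Remove $\beta-1$ stars at $0$ and $\alpha-1$ stars at $3$. One copy of each edge of $K_4$ remains, and these six edges form the spanning paths $\{e_1^+,e_2^+,e_2^-\}$ and $\{e_1^-,e_3^+,e_3^-\}$.

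Suppose now that $M$ has $q$ disjoint stable bases. Together they use every element. For $i=1,2$, any two of the $q$ copies of $e_i^+$ and $e_i^-$ are parallel in $M$ or adjacent in $G$, so each of the bases contains exactly one of them. The third element of each basis is then a copy of $e_3^+$ or $e_3^-$. By Claim~\ref{cla:k4}, the total number of copies of positive edges is even. But this number is $2\alpha+1$. The theorem follows by taking $\alpha=\beta=\Delta$.
\end{proof}

For $\alpha=1$ and $\beta=2$, the matroid is McDiarmid's example from~\cite{chow2009}, and $G$ consists of two three-vertex paths and three isolated vertices. Adding coloops to $M$ and edges to $G$ shows that every path or cycle $G$ on at least nine vertices carries a matroid $M$ with $\chi(M)=3<\chi(M,G)$. This refutes~\cite[Conjecture~3]{bs2024}, by which three colors should suffice for cycles of length divisible by three, and hence for paths.

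\subsection{Forced colors in list assignments}
\label{sec:forcing}

Fix a matroid $M$ on $E$ and an integer $q\ge\max\{2,\chi(M)\}$. A \textit{cell} is a pair $(e,c)\in\Omega=E\times\{1,\dots,q\}$; we say that it \textit{belongs to} the element $e$. For $X\subseteq\Omega$ and a color $c$, put $X_c=\{e\colon(e,c)\in X\}$. Let $\hM$ be the direct sum of $q$ copies of $M$, so that $X$ is independent in $\hM$ if and only if every $X_c$ is independent in $M$. A \textit{partial coloring} is an independent set of $\hM$ in which at most one cell belongs to each element. We identify a list assignment with the set $L\subseteq\Omega$ of its permitted cells, and call $L$ \textit{colorable} if it contains a partial coloring that colors all of $E$.

Let $B=(b_1,\dots,b_m)$ be a sequence of distinct cells, which we also treat as a set. These are cells that we would like to avoid, in decreasing order of importance. Put $\gamma(b_i)=2^{-i}$, and $\gamma(u)=0$ for $u\notin B$. The \textit{value} of a cell is $v(u)=1-\gamma(u)$. Functions are extended to sets by summation. For $X\subseteq E$, let $f_L(X)$ be the maximum value of a partial coloring contained in $L$ that colors only elements of $X$, and set
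\[
\Phi(L,B)=f_L(E)+\sum_{e\in E}f_L(E-e).
\]
Every term is monotone in $L$. Hence two nested list assignments with the same $\Phi$ agree in every term. A cell $a$ is \textit{useful} for $(L,B)$ if $\Phi(L+a,B)>\Phi(L,B)$, and a cell $b$ is \textit{essential} for $(L,B)$ if $\Phi(L-b,B)<\Phi(L,B)$. Useful cells lie outside $L$, and essential cells lie in $L$.

\begin{prop}\label{prop:forcing}
Suppose that $L$ is not colorable and that every cell of $B$ is essential for $(L,B)$. Let $S$ consist of $B$ and all cells that are useful for $(L,B)$. Then $5|S|>(q+1)|B|$.
\end{prop}

We prepare the proof with three lemmas, in which $B$ is fixed. A partial coloring $I\subseteq L$ is \textit{optimal} in $L$ if $v(I)=f_L(E)$. For $p\in\mathbb{R}_{\ge0}^E$, define weights $w_p(e,c)=v(e,c)-p(e)$. We say that $p$ \textit{supports} a partial coloring $I$ \textit{in} $L$ if $p$ vanishes on the elements not colored by $I$, and $I$ is an independent set of maximum $w_p$-weight in the restriction $\hM|L$. Finally, put
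\[
\pi_L(e)=f_L(E)-f_L(E-e).
\]
The first lemma is an instance of the description of the largest Walrasian prices by Gul and Stacchetti~\cite{gs1999}. We include a proof.

\begin{lem}\label{lem:prices}
Let $I\subseteq L$ be a partial coloring.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item If $p$ supports $I$ in $L$, then $f_L(X)\le v(I)-p(E\setminus X)$ for every $X\subseteq E$.
\item If $I$ is optimal in $L$, then $\pi_L$ is the pointwise largest vector that supports $I$ in $L$.
\end{enumerate}
\end{lem}

\begin{proof}
For $p\ge0$, let $D(p)=p(E)+\max_J w_p(J)$, where $J$ ranges over the independent sets of $\hM|L$. A partial coloring $J\subseteq L$ that colors only elements of $X$ has $v(J)\le w_p(J)+p(X)$. Thus
\begin{equation}\label{eq:weak}
f_L(X)\le D(p)-p(E\setminus X).
\end{equation}
Moreover, $D(p)=v(I)$ holds exactly when $p$ supports $I$ in $L$. This proves (a).

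Now let $I$ be optimal. By (a), every supporting vector is at most $\pi_L$. Fix $e\in E$, and maximize $v\cdot x$ over the independent set polytope of $\hM|L$ subject to $\sum_c x(e,c)\le\frac12$ and to $\sum_c x(z,c)\le1$ for all $z\ne e$. By Edmonds' theorem, a feasible $x$ is a convex combination of partial colorings contained in $L$. Those that leave $e$ uncolored have total coefficient at least $\frac12$, so the maximum is at most $\frac12(f_L(E)+f_L(E-e))$. Dualizing the constraints on the elements gives a vector $p\ge0$ with
\[
D(p)-\tfrac12p(e)\le\tfrac12\bigl(f_L(E)+f_L(E-e)\bigr).
\]
Therefore \eqref{eq:weak} is an equality for both $X=E$ and $X=E-e$. In other words, $p$ supports $I$ and $p(e)=\pi_L(e)$.

By \ref{w1}--\ref{w3}, the supporting vectors are described by bounds on single coordinates and on differences of two coordinates. They are therefore closed under pointwise maxima. The maximum of the vectors found above, one for each $e\in E$, is $\pi_L$.
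\end{proof}

\begin{lem}\label{lem:local}
Let $I$ be optimal in $L$, and let $A$ be a set of cells none of which is useful for $(L,B)$. Then $\pi_L$ supports $I$ in $L\cup A$, and $\Phi(L\cup A,B)=\Phi(L,B)$. Consequently, if $L\subseteq L'$ and $\Phi(L,B)=\Phi(L',B)$, then $(L,B)$ and $(L',B)$ have the same useful cells.
\end{lem}

\begin{proof}
For every $a\in A$, the coloring $I$ is optimal in $L+a$ and $\pi_{L+a}=\pi_L$. By Lemma~\ref{lem:prices}(b), $\pi_L$ supports $I$ in $L+a$. Each inequality in \ref{w1}--\ref{w3} involves at most one cell outside $I$, so $\pi_L$ supports $I$ in $L\cup A$. For $X=E$ and for each $X=E-e$, Lemma~\ref{lem:prices}(a) now gives $f_{L\cup A}(X)\le v(I)-\pi_L(E\setminus X)=f_L(X)$. Hence $\Phi(L\cup A,B)=\Phi(L,B)$.

For the last assertion, a cell that is useful for $(L,B)$ is useful for $(L',B)$ by monotonicity. If $a$ is not useful for $(L,B)$, then no cell of $L'+a$ is, and so $\Phi(L'+a,B)=\Phi(L,B)=\Phi(L',B)$.
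\end{proof}

\begin{lem}\label{lem:distinct}
Suppose that every cell of $B$ is essential for $(L,B)$. Let $I$ be optimal in $L$, and let $w=w_{\pi_L}$. Then the cells of $B\setminus I$ have positive and pairwise distinct weights. Moreover, each $b\in B\setminus I$ has a fundamental circuit in $I+b$, and this circuit contains a cell of $I$ of weight $w(b)$.
\end{lem}

\begin{proof}
Write $\pi=\pi_L$. We define a digraph on $E$ whose arcs are labeled by cells. For $u=(y,c)\in L\setminus I$, draw an arc from $y$ to $z$ with label $u$ if $(z,c)\in I$ lies in the fundamental circuit of $u$ and $w(z,c)=w(u)$. Call an element a \textit{root} if it is not colored by $I$, or if its cell in $I$ has weight zero. Every element is reachable from a root. Otherwise we could increase $\pi$ by a small constant on the unreachable elements without violating \ref{w1}--\ref{w3}, contrary to Lemma~\ref{lem:prices}(b). Fix a spanning forest of this digraph in which each component is directed away from a root.

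Suppose that $b\in B\setminus I$ labels no arc of the forest. The coloring $I$ is optimal in $L-b$, so $p=\pi_{L-b}$ supports $I$ in $L-b$. We have $p\le\pi$ at the roots, since $p$ vanishes on uncolored elements and satisfies \ref{w1}. By \ref{w3}, every arc $yz$ of the forest has $p(z)-p(y)\le\pi(z)-\pi(y)$. Hence $p\le\pi$ everywhere, which means that $f_{L-b}(E-e)\ge f_L(E-e)$ for all $e$. As $f_{L-b}(E)=f_L(E)$, the cell $b$ is not essential, a contradiction. Thus every $b\in B\setminus I$ labels an arc. This proves the last assertion and, by \ref{w1}, shows that $w(b)\ge0$.

For $y\in E$, consider the path of the forest from a root to $y$. Let $P(y)$ consist of the labels of its arcs and the cells of $I$ that belong to its vertices. An uncolored root has $\pi$-value $0$, and a root with cell $u'\in I$ has $\pi$-value $1-\gamma(u')$. Along an arc $yz$ with label $(y,c)$ we have $\pi(z)=\pi(y)+\gamma(y,c)-\gamma(z,c)$. A cell $b=(y,c)\in B\setminus I$ is not in $P(y)$, since the labels in $P(y)$ belong to proper ancestors of $y$. It follows that
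\[
w(b)\equiv\gamma\bigl((P(y)+b)\cap I\bigr)-\gamma\bigl((P(y)+b)\setminus I\bigr)\pmod 1.
\]
A nonempty signed sum of distinct numbers $2^{-i}$ with $i\ge1$ is never an integer. Therefore $w(b)\ne0$, and $w(b)$ determines the set $(P(y)+b)\cap B$. If another cell $b'=(y',c')\in B\setminus I$ had the same weight, we would get $b'\in P(y)$ and $b\in P(y')$. Each of $y$ and $y'$ would then be a proper ancestor of the other, which is impossible.
\end{proof}

The lemmas did not use that all colors see the same matroid. The next proof does: it compares the spans of different color classes. A related comparison of two disjoint bases appears in the exchange theorem of Akrami, Liu, Raj, and V\'egh~\cite{alrv2025}.

\begin{proof}[Proof of Proposition~\ref{prop:forcing}]
Since $\Omega$ is colorable and $L$ is not, we have $f_\Omega(E)>|E|-1\ge f_L(E)$. By Lemma~\ref{lem:local}, some cell is useful, so $S\ne\emptyset$.

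Let $I$ be optimal in $L$, and put $w=w_{\pi_L}$ and $h(e)=1-\pi_L(e)$. Thus $w(e,c)=h(e)-\gamma(e,c)$. For a real number $t$, let $I_c^{>t}=\{e\in I_c\colon w(e,c)>t\}$, and define $I_c^{=t}$ and $I_c^{\ge t}$ in the same way. A cell $(e,c)\notin S$ has weight $h(e)$ and is not useful. Hence Lemma~\ref{lem:local}, \ref{w2}, and \ref{w3} give
\begin{equation}\label{eq:span}
e\in\cl\bigl(I_c^{\ge h(e)}\bigr)\qquad\text{whenever } h(e)>0\text{ and } e\notin S_c.
\end{equation}
Every $e\in I_d^{>t}$ has $h(e)>t$. So for all colors $c,d$ and all $t\ge0$,
\begin{equation}\label{eq:two}
I_d^{>t}\subseteq\cl\bigl(I_c^{>t}\cup(I_d\cap S_c)\bigr).
\end{equation}
For $Y\subseteq E$, define the nonnegative integer $\delta_c^t(Y)=|I_c^{=t}|-r(I_c^{=t}\mid I_c^{>t}\cup Y)$. The rank terms telescope, so
\begin{equation}\label{eq:budget}
\sum_t\delta_c^t(Y)=|I_c|-r(I_c\mid Y)\le|Y|.
\end{equation}
Let $m_1=|B\cap I|$ and $m_2=|B\setminus I|$, and let $\sigma=\sum_{c\ne d}|I_c\cap S_d|$, where the sum is over ordered pairs of colors. The sets $I_c$ are disjoint, so $\sigma\le|S\setminus I|\le|S|-m_1$.

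\begin{cla}\label{cla:used}
$(q-1)m_1\le2\sigma$.
\end{cla}

\begin{proof}
Fix colors $c\ne d$. At most $|I_c\cap S_d|$ elements $y\in B_c\cap I_c$ lie in $S_d$. Consider any other $y\in B_c\cap I_c$, and let $t=w(y,c)$. Then $h(y)>t\ge0$, so \eqref{eq:span} and \eqref{eq:two} give
\[
y\in\cl(I_d^{>t})\subseteq\cl\bigl(I_c^{>t}\cup(I_d\cap S_c)\bigr).
\]
For a fixed $t$, there are thus at most $\delta_c^t(I_d\cap S_c)$ such elements. By \eqref{eq:budget}, we get $|B_c\cap I_c|\le|I_c\cap S_d|+|I_d\cap S_c|$. The claim follows by summing over all ordered pairs $c\ne d$.
\end{proof}

\begin{cla}\label{cla:unused}
$qm_2\le2\sigma+|S|$.
\end{cla}

\begin{proof}
Let $b=(y,c)\in B\setminus I$ and $t=w(b)$. By Lemma~\ref{lem:distinct}, $t>0$. We show that every color $d$ satisfies at least one of the following:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $\delta_d^t(S_d)\ge1$;
\item $d\ne c$ and $I_c^{=t}\cap S_d\ne\emptyset$;
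\item $d\ne c$ and $\delta_c^t(I_d\cap S_c)\ge1$.
\end{enumerate}

Put $H=\{e\colon h(e)>t\}$ and $Z=I_c^{=t}$. Then $I_c^{>t}+y\subseteq H$. By Lemma~\ref{lem:distinct} and \ref{w3}, some circuit of $M$ is contained in $I_c^{\ge t}+y$ and contains an element $z\in Z$. Hence $z\in\cl(H\cup(Z-z))$, and
\begin{equation}\label{eq:dependent}
r(Z\mid H)<|Z|.
\end{equation}

Now put $A=I_d^{>t}$ and $W=I_d^{=t}$. By \eqref{eq:span}, we have $A\subseteq H\subseteq\cl(A\cup S_d)$. Suppose that (i) fails. Then $r(W\mid H)\ge r(W\mid A\cup S_d)=|W|$, so $d\ne c$ by \eqref{eq:dependent}. Suppose that (ii) fails as well. Then $Z\subseteq\cl(A\cup W)$ by \eqref{eq:span}, and therefore $r(W\cup Z\mid A)=|W|=r(W\cup Z\mid H)$. Expanding both sides gives
\[
r(Z\mid A)+r(W\mid A\cup Z)=r(Z\mid H)+r(W\mid H\cup Z).
\]
Since $r(W\mid A\cup Z)\ge r(W\mid H\cup Z)$, we obtain $r(Z\mid A)\le r(Z\mid H)<|Z|$. Together with \eqref{eq:two}, this gives (iii).

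We now count the $qm_2$ pairs $(b,d)$, using that distinct cells $b$ have distinct weights $t$. By \eqref{eq:budget}, at most $\sum_d|S_d|=|S|$ pairs satisfy (i). For fixed $c\ne d$, at most $|I_c\cap S_d|$ pairs satisfy (ii), and by \eqref{eq:budget} at most $|I_d\cap S_c|$ satisfy (iii). The total is at most $|S|+2\sigma$.
\end{proof}

As $\sigma\le|S|-m_1$, the two claims give $(q+1)m_1\le2|S|$ and $qm_2+2m_1\le3|S|$. Hence
\[
q|B|=(qm_2+2m_1)+(q-2)m_1\le\Bigl(3+\frac{2(q-2)}{q+1}\Bigr)|S|=\frac{5q-1}{q+1}\,|S|.
\]
Since $S\ne\emptyset$, we conclude that $(q+1)|B|<5|S|$.
\end{proof}

To apply the proposition, we will modify the lists one cell at a time. For $0\le j\le m$, write $B[j]=(b_1,\dots,b_j)$.

\begin{lem}\label{lem:step}
Let $L^-\subseteq L$ satisfy $\Phi(L^-,B)=\Phi(L,B)$, let $a$ be useful for $(L,B[i])$, and put $L'=L^-+a$. Then there is an index $0\le j\le i$ with the following properties. First, $\Phi(L',B[j])>\Phi(L,B[j])$. Second, for every $0\le s<j$, the pairs $(L',B[s])$ and $(L,B[s])$ have the same value of $\Phi$ and the same useful cells.
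\end{lem}

\begin{proof}
The value of a partial coloring with respect to $B[s]$ is its value with respect to $B$, rounded up to a multiple of $2^{-s}$. The same is then true of each term of $\Phi$. Hence $\Phi(L^-,B[s])=\Phi(L,B[s])$ for every $s$, and by Lemma~\ref{lem:local} these two pairs have the same useful cells. It follows that $\Phi(L',B[s])\ge\Phi(L,B[s])$ for every $s$, with strict inequality for $s=i$. Let $j$ be the first index with strict inequality. For $s<j$, apply Lemma~\ref{lem:local} once more, now to $L^-\subseteq L'$.
\end{proof}

Below, finite sequences of numbers are ordered lexicographically, and a sequence is larger than each of its proper initial segments.

\subsection{A matroid and a graph}
\label{sec:graph}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Let $q=\max\{\chi(M),10\Delta-1\}$. Let $\hG$ be the graph on $\Omega$ formed by $q$ disjoint copies of $G$, one for each color. It is enough to find a colorable stable set $L$ of $\hG$.

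A \textit{state} consists of a stable set $L$ of $\hG$ and a possibly empty sequence of cells $a_1,b_1,\dots,a_m,b_m$ such that, with $B=(b_1,\dots,b_m)$, the following hold for every $i$:
\begin{itemize}[itemsep=0pt]
\item $a_i$ is adjacent to none of $a_1,b_1,\dots,a_{i-1},b_{i-1}$;
\item $b_i$ is a neighbor of $a_i$ in $L$;
\item $a_i$ is useful for $(L,B[i-1])$.
\end{itemize}
The first two conditions ensure that the cells $b_i$ are distinct. Let $n_i$ be the number of neighbors of $a_i$ in $L$. Among the finitely many states, choose one with the largest \textit{signature}
\[
\bigl(\Phi(L,B[0]),\,-n_1,\,\Phi(L,B[1]),\,\dots,\,-n_m,\,\Phi(L,B[m])\bigr).
\]

We first show that every $b_i$ is essential for $(L,B)$. Suppose that $L^-=L-b_i$ satisfies $\Phi(L^-,B)=\Phi(L,B)$. As in the proof of Lemma~\ref{lem:step}, replacing $L$ by $L^-$ changes neither $\Phi$ nor the useful cells for any initial segment of $B$. If $a_i$ has a neighbor $b'\in L^-$, then $L^-$ and $a_1,b_1,\dots,a_{i-1},b_{i-1},a_i,b'$ form a state. Its signature is larger, because $n_1,\dots,n_{i-1}$ do not increase and $n_i$ decreases. Otherwise $L'=L^-+a_i$ is stable. Let $j\le i-1$ be the index given by Lemma~\ref{lem:step}. Then $L'$ and $a_1,b_1,\dots,a_j,b_j$ form a state. The numbers $n_1,\dots,n_j$ do not increase, since $a_i$ is adjacent to none of $a_1,\dots,a_j$. So this state also has a larger signature. Both cases contradict our choice.

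We next show that every cell $a$ that is useful for $(L,B)$ is adjacent to one of $a_1,b_1,\dots,a_m,b_m$. Suppose not. If $a$ has a neighbor $b\in L$, then appending $a,b$ gives a state with a larger signature. Otherwise $L'=L+a$ is stable, and we apply Lemma~\ref{lem:step} with $L^-=L$. As before, $L'$ and an initial part $a_1,b_1,\dots,a_j,b_j$ of the sequence form a state with a larger signature.

Thus $B$ and all useful cells lie in the neighborhood of $2m$ cells, and the set $S$ of Proposition~\ref{prop:forcing} has size at most $2\Delta m$. If $L$ were not colorable, the proposition would give $10\Delta m\ge5|S|>(q+1)m\ge10\Delta m$. Hence $L$ is colorable.
\end{proof}

\subsection{Two matroids}
\label{sec:two}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
Let $k=\chi(N)$ and $q=\max\{\chi(M),5k-1\}$. Let $\hN$ be the direct sum of $q$ copies of $N$ on $\Omega$, one for each color. It is enough to find a colorable basis $L$ of $\hN$.

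This time a \textit{state} consists of a basis $L$ of $\hN$ and a possibly empty sequence $a_1,b_1,\dots,a_m,b_m$ with the following properties. The sequence $B=(b_1,\dots,b_m)$ consists of distinct cells of $L$. For every $i$, the cell $a_i$ is useful for $(L,B[i-1])$, and $b_i$ lies in the unique circuit $C_i$ of $\hN$ contained in $L+a_i$. Choose a state with the largest signature $\bigl(\Phi(L,B[0]),\dots,\Phi(L,B[m])\bigr)$.

We first show that, for every $i$, all cells of $C_i-a_i$ are essential for $(L,B)$. Suppose not, take the least $i$ for which this fails, and let $b\in C_i-a_i$ be a cell that is not essential. Then $L'=L-b+a_i$ is a basis of $\hN$. Let $j\le i-1$ be the index given by Lemma~\ref{lem:step} for $L^-=L-b$. For $1\le s\le j$, the cell $a_s$ is useful for $(L',B[s-1])$. By the minimality of $i$, we have $b\notin C_s$, so $C_s-a_s\subseteq L'$ and $C_s$ is the circuit in $L'+a_s$. Hence $L'$ and $a_1,b_1,\dots,a_j,b_j$ form a state with a larger signature, a contradiction. In particular, every cell of $B$ is essential.

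Next, let $a$ be useful for $(L,B)$. If the circuit of $\hN$ in $L+a$ contained a cell $b\in L\setminus B$, then appending $a,b$ would give a state with a larger signature. So $B$ spans every useful cell in $\hN$, and the set $S$ of Proposition~\ref{prop:forcing} has rank $m$ in $\hN$. Since $\Omega$ is a union of $k$ independent sets of $\hN$, it follows that $|S|\le km$. If $L$ were not colorable, the proposition would give $5km\ge5|S|>(q+1)m\ge5km$. Hence $L$ is colorable.
\end{proof}

\section{Concluding questions}
\label{sec:open}

Let $\theta(\Delta)$ be the least integer such that, for every $q\ge\theta(\Delta)$ and every graph of maximum degree at most $\Delta$, each matroid on its vertex set with $q$ disjoint bases has $q$ disjoint stable bases. Theorems~\ref{thm:counter} and~\ref{thm:graph} give
\[
2\Delta+1\le\theta(\Delta)\le10\Delta-1.
\]
The parity argument behind the lower bound needs the two sides of a $K_{\Delta,\Delta}$ to use all the colors, so it does not survive the addition of one more basis.

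\begin{qu}\label{qu:threshold}
Is $\theta(\Delta)=2\Delta+1$ for every $\Delta\ge1$?
\end{qu}

For $\Delta=1$ this is the conjecture of H\"orsch, Kaiser, and Kriesell on classes of size two, of which the cases $3\le q\le8$ remain. More generally, Theorem~\ref{thm:matroid} does not decide the Aharoni--Berger conjecture in the range $\chi(N)\le\chi(M)\le5\chi(N)-2$.

In our proofs the lists are auxiliary, and any color may be added to any of them. Proposition~\ref{prop:forcing} relies on this when it compares two color classes. The example of Garami~\cite{garami2026} shows that prescribed lists can require an extra color when $\chi(M)=\chi(N)=2$. We do not know whether this can happen when the two chromatic numbers are far apart.

\begin{qu}\label{qu:list}
Is there a constant $C$ such that any two matroids with $\chi(M)\ge C\chi(N)$ can be colored by common independent sets from arbitrary lists of size $\chi(M)$?
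\end{qu}

\end{document}
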